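# A short proof of the weak Meyniel conjecture by swapping distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erde recently proved that every connected graph with $n$ vertices and maximum degree $\Delta$ has cop number $O\big(n^{3/4}\sqrt{\ln n\,\ln(\Delta+1)}\big)$. His proof is information-theoretic. We give a short elementary proof of the same bound. Its core consists of the AM–GM inequality and one lemma, which says that two independent random cops can "swap places".

## 1. Introduction

In the game of cops and robbers on a finite connected graph $G$, the cops choose their starting vertices and then the robber chooses his. In each round, every cop moves to a neighbour or stays still, and then the robber does the same. Both sides have full information. The robber is caught if he ever shares a vertex with a cop. The *cop number* $c(G)$ is the least number of cops that can force a capture.

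Meyniel conjectured that $c(G)=O(\sqrt n)$ for every connected $n$-vertex graph (see [5]). The *weak Meyniel conjecture* asks for a bound $O(n^{1-\varepsilon})$ with some fixed $\varepsilon>0$. After work of Frankl [5] and Chiniforooshan [3], the best bound was for a long time $n2^{-(1-o(1))\sqrt{\log_2 n}}$. It is due to Lu and Peng [7] and to Scott and Sudakov [8]; see also Frieze, Krivelevich and Loh [6]. In November 2026, Erde [4] proved the weak conjecture in the following form.

**Theorem 1.** *If $G$ is a connected graph with $n\ge2$ vertices and maximum degree $\Delta$, then*
$$c(G)=O\Big(n^{3/4}\sqrt{\ln n\,\ln(\Delta+1)}\Big).$$

Erde reports that Geneson independently obtained essentially the same bound by similar methods. I know Geneson's work only through that report.

Theorem 1 follows by a standard reduction from the next theorem, which contains all the difficulty. It is Theorem 1.2 of [4], with explicit constants.

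**Theorem 2.** *If $G$ is a connected graph with $n\ge 2$ vertices, maximum degree $\Delta$ and diameter $D$, then*
$$c(G)\le 2\,\lceil D\log_2 n\rceil\,\big\lceil \sqrt n\,\ln(2\Delta+2)\big\rceil .$$

**What is new.** The contribution of this note is a simpler proof of these bounds.

The proof in [4] plays against a random robber with an arbitrary law and builds a prediction process from his conditional distributions. It controls this process using conditional mutual information, together with the chain rule and the data-processing inequality for Kullback–Leibler divergence. It then averages over a family of schemes, each with a placement phase and an interception phase.

None of this is needed here. We use a single strategy, in which the cops start at uniformly random vertices and follow the same rule in every round. A telescoping product shows that, against *every* robber walk of length $T$, the success probabilities of $2T$ such cops satisfy
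$$p_1p_2\cdots p_{2T}\ge n^{-(T+D)}.$$
A union bound then gives Theorem 2. The only result we quote is the classical path-guarding lemma of Aigner and Fromme, which is used to deduce Theorem 1.

**What is borrowed.** From [4] we keep the time horizon $T\approx D\log n$ and the idea of sending cops backwards along the robber's possible routes, with two capture attempts per round. We also keep the count of robber walks and the final reduction, which goes back to Frankl [5]. The two flows in the proof of Lemma 3 are familiar from the theory of market equilibria, as a locally maximin allocation and its proportional response; see Chan and Xue [2]. We prove the one property of them that we need.

## 2. The swapping lemma

Let $G$ be as in Theorem 2, with vertex set $V$. Write $x\sim y$ if $x$ and $y$ are equal or adjacent. A *walk* of length $\ell$ is a sequence $x_0\sim x_1\sim\dots\sim x_\ell$. A *distribution* is a probability distribution on $V$.

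A *flow* from a distribution $\alpha$ is a function $f\colon V\times V\to[0,1]$ such that $f(x,y)=0$ unless $x\sim y$, and $\sum_y f(x,y)=\alpha(x)$ for all $x$. We call the resulting distribution $\alpha'(y)=\sum_x f(x,y)$ a *move* of $\alpha$. A cop whose position has law $\alpha$ can change that law to $\alpha'$ in one round, by stepping from $x$ to $y$ with probability $f(x,y)/\alpha(x)$.

**Lemma 3.** *For any two distributions $\alpha$ and $\beta$, there are a move $\alpha'$ of $\alpha$ and a move $\beta'$ of $\beta$ such that*
$$\alpha(x)\,\beta(y)\le\beta'(x)\,\alpha'(y)\qquad\text{whenever }x\sim y .$$

*Proof.* By compactness, we can choose a flow $f$ from $\alpha$ whose resulting distribution $\alpha'$ maximises $S=\sum_z\sqrt{\alpha'(z)\beta(z)}$. We claim that
$$\beta(z)\,\alpha'(y)\ge\beta(y)\,\alpha'(z)\qquad\text{whenever } f(x,z)>0\text{ and }x\sim y. \tag{1}$$
Suppose that (1) fails for some $x,y,z$, so that $y\neq z$. Divert an amount $\varepsilon$ of flow from $(x,z)$ to $(x,y)$. The new value of $S$ is continuous in $\varepsilon\in[0,f(x,z)]$, and in the interior of this interval its derivative is
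$$\frac12\sqrt{\frac{\beta(y)}{\alpha'(y)+\varepsilon}}-\frac12\sqrt{\frac{\beta(z)}{\alpha'(z)-\varepsilon}} .$$
Since (1) fails, this is positive for all small $\varepsilon>0$. That contradicts maximality and proves (1).

Now move $\beta$ backwards along $f$. If $\alpha'(z)>0$, send the fraction $f(x,z)/\alpha'(z)$ of the mass $\beta(z)$ to each vertex $x$; these fractions sum to $1$. If $\alpha'(z)=0$, leave the mass at $z$. The result is a move $\beta'$ of $\beta$. For $x\sim y$, inequality (1) gives
$$\beta'(x)\,\alpha'(y)\ \ge\sum_{z:\,f(x,z)>0} f(x,z)\,\frac{\beta(z)\,\alpha'(y)}{\alpha'(z)}\ \ge\ \sum_z f(x,z)\,\beta(y)\ =\ \alpha(x)\,\beta(y). \qquad\blacksquare$$

Fix one such choice of $(\alpha',\beta')$ for each pair $(\alpha,\beta)$.

## 3. The strategy

We keep a list of distributions. In each round we put a point mass at the robber's position in front of the list and swap it through to the back. We then spend the first two entries on two capture attempts. The list gets only one entry shorter, and in a long list each entry is worth a factor of about $1/n$. The two attempts share this factor, which is where $\sqrt n$ comes from.

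**Lemma 4.** *For every integer $T\ge1$ there is a randomised strategy for $2T$ cops with the following property. For every fixed walk $r_0,\dots,r_T$, a robber who follows this walk survives $T$ rounds with probability at most*
$$\exp\big(-2T\,n^{-(T+D)/(2T)}\big).$$

*Proof.* The robber starts at $r_0$ and moves from $r_{t-1}$ to $r_t$ in round $t$. For convenience, play continues for all $T$ rounds even after a capture.

**The rule.** Cops $1,\dots,2T$ start at independent uniformly random vertices. The initial list (the list "after round $0$") consists of $2T+D$ copies of the uniform distribution. After round $t$ the list will have $2T+D-t$ entries. Its first $2T-2t$ entries will be the laws of the positions of the *active* cops $2t+1,\dots,2T$, in that order. The other entries are only for bookkeeping.

Let $(\mu_1,\dots,\mu_\ell)$ be the list at the start of round $t$, and let $\gamma_0$ be the point mass at $r_{t-1}$. For $i=1,\dots,\ell$ in turn, apply Lemma 3 to the pair $(\gamma_{i-1},\mu_i)$. This gives a move $\gamma_i$ of $\gamma_{i-1}$ and a move $\nu_i$ of $\mu_i$ such that
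$$\gamma_{i-1}(x)\,\mu_i(y)\le\nu_i(x)\,\gamma_i(y)\qquad\text{whenever }x\sim y. \tag{2}$$
Each active cop, using his own fresh randomness, takes the step that changes his law from $\mu_i$ to $\nu_i$. Cops $2t-1$ and $2t$, whose laws are now $\nu_1$ and $\nu_2$, then retire and stay still. The new list is
$$(\nu_3,\dots,\nu_\ell,\gamma_\ell).$$
The rule in round $t$ uses only $r_0,\dots,r_{t-1}$, so it is a legal strategy.

Say that cop $2t-1$ *succeeds* if he retires at $r_{t-1}$, and that cop $2t$ *succeeds* if he retires at $r_t$. In either case the robber is caught by the end of round $t$. The two success probabilities are
$$p_{2t-1}=\nu_1(r_{t-1}),\qquad p_{2t}=\nu_2(r_t).$$
The lists and the transition probabilities depend only on the fixed robber walk, and not on the cops' random choices. Hence the $2T$ success events are independent.

**The potential.** If the list after round $t$ is $(\lambda_1,\dots,\lambda_m)$, put
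$$\Phi_t=\min\big\{\lambda_1(y_1)\cdots\lambda_m(y_m)\ :\ r_t\sim y_1\sim\dots\sim y_m\big\}.$$
Thus $\Phi_0=n^{-(2T+D)}$. We claim that
$$\Phi_{t-1}\le p_{2t-1}\,p_{2t}\,\Phi_t\qquad(1\le t\le T). \tag{3}$$
Use the notation of round $t$. Let $x_0=r_{t-1}$ and $x_1=r_t$, and let $x_2,\dots,x_\ell$ attain the minimum defining $\Phi_t$. Then $x_0,\dots,x_\ell$ is a walk and $\gamma_0(x_0)=1$. Applying (2) for $i=1,\dots,\ell$ in turn gives
$$
\begin{aligned}
\Phi_{t-1}&\le\gamma_0(x_0)\,\mu_1(x_1)\,\mu_2(x_2)\cdots\mu_\ell(x_\ell)\\
&\le\nu_1(x_0)\,\gamma_1(x_1)\,\mu_2(x_2)\cdots\mu_\ell(x_\ell)\\
&\ \ \vdots\\
&\le\nu_1(x_0)\,\nu_2(x_1)\cdot\nu_3(x_2)\cdots\nu_\ell(x_{\ell-1})\,\gamma_\ell(x_\ell)
\ =\ p_{2t-1}\,p_{2t}\,\Phi_t ,
\end{aligned}
$$
which proves (3).

**The final list.** After round $T$ the list is $(\lambda_1,\dots,\lambda_{D+T})$. Its last $T$ entries have total mass $T$, so some vertex $z$ satisfies $\sum_{i>D}\lambda_i(z)\le T/n$. Consider a walk that starts at $r_T$, reaches $z$ within $D$ steps and then stays at $z$. Bounding the first $D$ factors by $1$ and using the AM–GM inequality, we get
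$$\Phi_T\le\prod_{i=D+1}^{D+T}\lambda_i(z)\le n^{-T}.$$
Together with (3), this gives $n^{-(2T+D)}=\Phi_0\le p_1\cdots p_{2T}\,n^{-T}$, that is,
$$p_1p_2\cdots p_{2T}\ge n^{-(T+D)}.$$
By independence and AM–GM again, the probability that no cop succeeds is
$$\prod_{j=1}^{2T}(1-p_j)\le\exp\Big(-\sum_{j=1}^{2T}p_j\Big)\le\exp\big(-2T\,n^{-(T+D)/(2T)}\big).\qquad\blacksquare$$

## 4. Proofs of the theorems

*Proof of Theorem 2.* Put $T=\lceil D\log_2n\rceil$ and $k=\lceil\sqrt n\,\ln(2\Delta+2)\rceil$. Then $n\le n^D\le2^T$, and so
$$2\,n^{-(T+D)/(2T)}\ge\sqrt{2/n}>1/\sqrt n .$$
Take $k$ independent squads of $2T$ cops, each squad playing the strategy of Lemma 4. Draw all the randomness before the game begins: each cop receives $T+1$ independent uniform numbers in $[0,1]$, from which he samples his starting vertex and his steps. Every outcome of this draw defines a deterministic strategy.

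A fixed walk of length $T$ evades all the squads with probability less than
$$e^{-kT/\sqrt n}\le(2\Delta+2)^{-T}.$$
There are at most $n(\Delta+1)^T\le(2\Delta+2)^T$ such walks. By the union bound, some outcome gives a deterministic strategy that catches every one of them. However the robber plays against this strategy, his first $T$ moves trace one of these walks. Hence $c(G)\le2Tk$. $\blacksquare$

For Theorem 1 we use the following classical fact.

**Path-guarding lemma** (Aigner and Fromme [1]). *Let $P$ be a shortest path between two vertices of a connected graph. One cop can play so that, after finitely many rounds, the robber cannot be on $P$ without being caught by the cop's next move.*

*Proof of Theorem 1.* Put $L=\ln n\,\ln(\Delta+1)$ and $d=n^{1/4}/\sqrt L$. By Theorem 2, there is an absolute constant $C$ such that every connected subgraph of $G$ of diameter at most $d$ has cop number at most $K=1+Cd\sqrt n\,L$. (The term $1$ covers a single vertex.) We show by induction on $|V(H)|$ that every connected subgraph $H$ of $G$ satisfies
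$$c(H)\le |V(H)|/d+K .$$

This is clear if $H$ has diameter at most $d$. Otherwise, $H$ contains a shortest path $P$ with more than $d$ vertices, and we let one cop guard it. If $P$ contains every vertex of $H$, this cop suffices. If not, the robber is eventually confined to one component $H'$ of $H-V(P)$. The other cops then walk to the starting positions of a winning strategy on $H'$ and play it. Hence
$$c(H)\le1+\max_{H'}c(H')\le1+\frac{|V(H)|-d}{d}+K=\frac{|V(H)|}{d}+K .$$

Taking $H=G$ gives
$$c(G)\le \frac nd+1+Cd\sqrt n\,L=O\Big(n^{3/4}\sqrt{\ln n\,\ln(\Delta+1)}\Big).\qquad\blacksquare$$
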